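# A counting proof of the S-adic characterization of minimal ternary dendric shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheeraert, Lejeune and Leroy proved that the minimal dendric shifts on three letters are exactly the shifts generated by primitive infinite paths in an explicit graph with two vertices. The known proofs follow the extension graphs of bispecial factors through successive morphisms. We give a short, self-contained proof that replaces this analysis by a count. An identity between the lengths of three words and the lengths of their common prefixes and suffixes bounds the factor complexity by $2N+1$ for infinitely many $N$. Together with a simple connectivity property, this forces every extension graph to be a tree.

## 1. Introduction

### Definitions

Let $A=\{1,2,3\}$. A *shift* is a nonempty closed shift-invariant set $X\subseteq A^{\mathbb Z}$. Write $L(X)$ for its set of factors, $L_n(X)$ for those of length $n$, and $c(n)=\#L_n(X)$. The shift is *over $A$* if $c(1)=3$. It is *minimal* if each word of $L(X)$ occurs in every point of $X$, or equivalently in every long enough word of $L(X)$.

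The *extension graph* $E_X(w)$ of $w\in L(X)$ is bipartite. It has a left vertex $a$ for each letter with $aw\in L(X)$, a right vertex $b$ for each letter with $wb\in L(X)$, and an edge $(a,b)$ whenever $awb\in L(X)$. The shift is *dendric* if all these graphs are trees.

Morphisms are non-erasing endomorphisms of $A^*$, composed from right to left. The shift $\sigma\cdot X$ consists of all translates of the points $\sigma(x)$, $x\in X$. A sequence of morphisms $(\sigma_n)_{n\ge1}$ *represents* the set $X$ of bi-infinite words each of whose factors occurs in some $\sigma_1\cdots\sigma_n(a)$. It is *primitive* if for each $m$ there is $n\geq m$ such that all three words $\sigma_m\cdots\sigma_n(a)$ contain every letter.

In the primitive case, each word $\sigma_1\cdots\sigma_n(a)$ occurs in all three words $\sigma_1\cdots\sigma_N(b)$ for large $N$, and all later images are concatenations of these three words. So $X$ is a minimal shift over $A$. The same holds for the shift $X_{n+1}$ represented by $(\sigma_m)_{m>n}$. Moreover
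$$X=\sigma_1\cdots\sigma_n\cdot X_{n+1},\tag{1}$$
because the right side is a shift contained in $X$.

### The theorem

Let $\Sigma_3$ be the symmetric group of $A$, and let $\pi_{abc}$ be the permutation $1\mapsto a$, $2\mapsto b$, $3\mapsto c$. Writing a morphism as the list of images of $1,2,3$, let $\mathcal S_3$ consist of
$$\alpha=(1,12,13),\quad \beta=(1,12,132),\quad \gamma=(1,12,123),\quad \eta=(13,12,123),$$
$$\delta^{(k)}=(1,123^k,123^{k+1}),\quad \zeta^{(k)}=(13^k,12,13^{k+1})\qquad(k\ge1).$$

The graph $\mathcal G$ of [GLL] has vertices $P=[3,2]$ and $Q=[3,3]$. Its edges are given by the first two columns of Table 1, where braces offer a choice of left factor. The last two columns are used only in Lemma 3.

**Table 1. The graph $\mathcal G$.**

| Edge | Labels $\pi\sigma\rho$ | $u$ | $\sigma\cdot u$ |
|---|---|---|---|
| $P\to P$, $Q\to Q$ | $\alpha$; $\pi_{213}\alpha\pi_{213}$; $\pi_{321}\alpha\pi_{321}$ | | |
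| $P\to P$ | $\pi_{321}\beta$; $\pi_{312}\beta\pi_{132}$ | [3,2]; [2,3] | [1,2]; [1,3] |
| $P\to Q$ | $\pi_{312}\beta\pi_{213}$; $\pi_{321}\beta\pi_{312}$ | [3,3]; [2,2] | [1,3]; [1,2] |
| $Q\to P$ | $\{\pi_{312},\pi_{321}\}\beta\pi_{213}$; $\{\pi_{312},\pi_{321}\}\beta\pi_{312}$ | [3,1]; [2,1] | [1,1] |
| $P\to P$ | $\pi_{213}\gamma$; $\pi_{231}\gamma\pi_{132}$ | [3,2]; [2,3] | [3,1]; [2,1] |
| $P\to Q$ | $\pi_{213}\gamma$; $\pi_{231}\gamma\pi_{132}$ | [3,3]; [2,2] | [3,1]; [2,1] |
| $Q\to P$ | $\{\pi_{312},\pi_{321}\}\gamma\pi_{231}$; $\{\pi_{312},\pi_{321}\}\gamma\pi_{321}$ | [1,3]; [1,2] | [1,1] |
| $P\to P$ | $\pi_{213}\delta^{(k)}$; $\pi_{213}\delta^{(k)}\pi_{132}$ | [3,2]; [2,3] | [3,1] |
| $P\to Q$ | $\pi_{213}\delta^{(k)}$; $\pi_{213}\delta^{(k)}\pi_{132}$ | [3,3]; [2,2] | [3,1] |
| $Q\to Q$ | $\{\mathrm{id},\pi_{213}\}\zeta^{(k)}\pi_{213}$; $\{\mathrm{id},\pi_{213}\}\zeta^{(k)}\pi_{231}$ | [3,3]; [1,1] | [3,3] |
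| $Q\to P$ | $\{\mathrm{id},\pi_{213}\}\zeta^{(k)}\pi_{213}$; $\{\mathrm{id},\pi_{213}\}\zeta^{(k)}\pi_{231}$ | [3,1]; [1,3] | [3,3] |
| $P\to P$ | $\pi_{132}\eta$; $\pi_{132}\eta\pi_{231}$; $\pi_{132}\eta\pi_{321}$ | [3,2]; [1,3]; [1,2] | [2,3] |
| $P\to Q$ | $\pi_{132}\eta$ | [3,3] | [2,3] |

As in [GLL], each vertex also has entry arrows labelled by all permutations. Thus a sequence *labels a path in $\mathcal G$* if it has the form $(\pi_0\sigma_1,\sigma_2,\sigma_3,\dots)$, where $\pi_0\in\Sigma_3$ and the $\sigma_n$ label consecutive edges.

**Theorem** ([GLL, Theorem 1.1]). *A shift is a minimal dendric shift over $A$ if and only if it is represented by a primitive sequence in $\Sigma_3\mathcal S_3\Sigma_3$ that labels a path in $\mathcal G$.*

### Previous proofs

The original proof [GLL] first describes the bispecial factors of a morphic image and determines when all images of a tree extension graph are again trees. It then follows two sets of obstructing letters through the morphisms, obtains a graph with five vertices, and reduces that graph to $\mathcal G$. It also uses the theorem that derived shifts of minimal dendric shifts are dendric [B2], and Durand's construction of representations by return words [D].

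Gheeraert and Leroy [GL] later gave a characterization on every alphabet. They organize the obstructions by two graphs on the alphabet, which record the extensions of long special factors. Their proof reuses the analysis of images of extension graphs from [GLL]. I know of no other proof.

### What is new

The theorem is unchanged, and the contribution is its proof.

1. **Sufficiency is a count.** An overlap identity (Lemma 2) is checked on six morphisms and is stable under composition. It bounds the number of factors of one well-chosen length (Proposition 4). No bispecial factor is described, and no criterion for preserving trees is needed.
2. **The two vertices arise directly.** Each morphism acts on the three pairs of letters by recording where two images first differ and where they last differ. The graph $\mathcal G$ is read off from these actions, with no larger graph to reduce.
3. **No external theorem is used.** The list of return words, the dendricity of the derived shift and primitivity are all proved here.

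Several ingredients have known sources. The linked pairs of Section 2 are the edges of the graphs of [GL]. Lemma 1 combines their connectivity argument with Cassaigne's second-difference formula [C]; a related criterion is [A, Proposition 3.19]. The cycle argument in Lemma 7 is a short form of the acyclicity of generalized extension graphs [B1]. The six cases of Lemma 6 are those listed in [GLL]. The overlap identity is modelled on the length formulas for central Sturmian and Arnoux–Rauzy words [dLM, CMR]. Factors of morphic images are also counted by their positions in [G].

I make no claim about larger alphabets.

## 2. Recognizing dendric shifts by counting

A *pair* is a two-element subset of $A$. The pair $\{a,b\}$ is *left-linked* in $X$ if $aw,bw\in L(X)$ for arbitrarily long words $w$. It is *right-linked* if $wa,wb\in L(X)$ for arbitrarily long $w$.

**Lemma 1.** *For a shift $X$ over $A$, the following are equivalent.*

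- (a) *$X$ is dendric.*
- (b) *At least two pairs are left-linked, and no extension graph has a cycle.*
- (c) *At least two pairs are left-linked, and $c(n)\le 2n+1$ for infinitely many $n$.*

*When they hold, $c(n)=2n+1$ for all $n$, and at least two pairs are right-linked.*

*Proof.* Let $B_n$ be the bipartite graph on $A\sqcup L_n(X)$ that joins $a$ to $w$ when $aw\in L(X)$. It has $c(n)+3$ vertices and $c(n+1)$ edges. It is connected exactly when at least two pairs of letters have a common neighbour. Hence all the $B_n$ are connected exactly when at least two pairs are left-linked.

If we rename each right vertex $b$ of $E_X(w)$ as $wb$, then $B_{n+1}$ is the union of the graphs $E_X(w)$ with $|w|=n$. Also, writing $\chi$ for the number of vertices minus the number of edges,
$$\sum_{w\in L_n(X)}\chi(E_X(w))=2c(n+1)-c(n+2).\tag{2}$$
For a forest, $\chi$ is the number of components.

(a)⇒(b). The graph $B_0$ is connected. Two letters with a common neighbour $w$ in $B_n$ are joined by a path in $E_X(w)\subseteq B_{n+1}$. So every $B_n$ is connected.

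(b)⇒(c). The left side of (2) is at least $c(n)$. Thus $c(n+1)-c(n)$ is nonincreasing, and its first value is $2$.

(c)⇒(a). Since $B_n$ is connected, $c(n+1)\ge c(n)+2$. So $c(n)-2n-1$ starts at $0$ and is nondecreasing. By (c) it is always $0$. Each $B_n$ is therefore a tree, and each $E_X(w)$ is a forest. The right side of (2) equals $c(n)$, so each of these forests has one component.

The statement about right-linked pairs follows by symmetry. ∎

## 3. The action on pairs

Call a morphism $\tau$ *separating* if for each pair $e=\{a,b\}$ there are words $p_\tau(e)$, $s_\tau(e)$ and letters $a^+\ne b^+$, $a^-\ne b^-$ with the following properties.

- For every right-infinite word $x$, the words $\tau(ax)$ and $\tau(bx)$ begin with $p_\tau(e)a^+$ and $p_\tau(e)b^+$, respectively.
- For every left-infinite word $x$, the words $\tau(xa)$ and $\tau(xb)$ end with $a^-s_\tau(e)$ and $b^-s_\tau(e)$, respectively.

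These data are unique. Put $\tau^\pm(e)=\{a^\pm,b^\pm\}$. Applying the definition twice shows that a product of separating morphisms is separating, with $(\tau\sigma)^\pm=\tau^\pm\sigma^\pm$ and
$$p_{\tau\sigma}(e)=\tau(p_\sigma(e))\,p_\tau(\sigma^+(e)),\qquad s_{\tau\sigma}(e)=s_\tau(\sigma^-(e))\,\tau(s_\sigma(e)).\tag{3}$$

Let $T_a$ be the set of the two pairs containing $a$. Any two distinct pairs form a set $T_a$.

A *state* is an element $t=[l,r]$ of $A^2$. We say that $\tau$ *admits* $t$ if $\tau^-$ is injective on $T_l$ and $\tau^+$ is injective on $T_r$. In that case define $\tau\cdot t=[l',r']$ by
$$\tau^-(T_l)=T_{l'},\qquad \tau^+(T_r)=T_{r'}.$$
A product $\tau\sigma$ admits $t$ exactly when $\sigma$ admits $t$ and $\tau$ admits $\sigma\cdot t$. Then $\tau\sigma\cdot t=\tau\cdot(\sigma\cdot t)$.

Write $v\equiv w$ if the words $v$ and $w$ are rearrangements of each other. The *total overlap*, defined up to $\equiv$, is
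$$O_\tau(t)=\prod_{e\in T_l}s_\tau(e)\prod_{e\in T_r}p_\tau(e).$$

A permutation $\pi$ is separating and has empty overlaps. It admits every state, and $\pi\cdot[l,r]=[\pi(l),\pi(r)]$. There are two orbits of states under permutations, represented by $P$ and $Q$.

Each $\sigma\in\mathcal S_3$ is separating. To see this, compare the ends of $\sigma(a)$ and $\sigma(b)$, and the beginnings of $\sigma(a)1$ and $\sigma(b)1$. The results are in Table 2, where $\langle ab\rangle$ means $\{a,b\}$ and entries are listed for $e=\langle12\rangle,\langle13\rangle,\langle23\rangle$. The last three columns follow from the two before them.

**Table 2. The action of $\mathcal S_3$.**

| $\sigma$ | $\sigma^-(e)\,s_\sigma(e)$ | $p_\sigma(e)\,\sigma^+(e)$ | Admits $t=[l,r]$ | $\sigma\cdot t$ | $O_\sigma(t)$ |
|---|---|---|---|---|---|
| $\alpha$ | $\langle12\rangle,\langle13\rangle,\langle23\rangle$ | $1\langle12\rangle,1\langle13\rangle,1\langle23\rangle$ | always | $[l,r]$ | $1\cdot1$ |
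| $\beta$ | $\langle12\rangle,\langle12\rangle,\langle13\rangle2$ | $1\langle12\rangle,1\langle13\rangle,1\langle23\rangle$ | $l\ne1$ | $[1,r]$ | $2\cdot1\cdot1$ |
| $\gamma$ | $\langle12\rangle,\langle13\rangle,\langle23\rangle$ | $1\langle12\rangle,1\langle12\rangle,12\langle13\rangle$ | $r\ne1$ | $[l,1]$ | $1\cdot12$ |
| $\delta^{(k)}$ | $\langle13\rangle,\langle13\rangle,\langle23\rangle3^k$ | $1\langle12\rangle,1\langle12\rangle,123^k\langle13\rangle$ | $l,r\ne1$ | $[3,1]$ | $3^k\cdot1\cdot123^k$ |
| $\zeta^{(k)}$ | $\langle23\rangle,\langle13\rangle3^k,\langle23\rangle$ | $1\langle23\rangle,13^k\langle13\rangle,1\langle23\rangle$ | $l,r\ne2$ | $[3,3]$ | $3^k\cdot1\cdot13^k$ |
| $\eta$ | $\langle23\rangle,\langle12\rangle3,\langle23\rangle$ | $1\langle23\rangle,1\langle23\rangle,12\langle13\rangle$ | $l\ne2,\ r\ne1$ | $[2,3]$ | $3\cdot1\cdot12$ |

**Lemma 2 (overlap identity).** *If a product $\tau$ of elements of $\Sigma_3\cup\mathcal S_3$ admits $t$, then*
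$$\tau(123)\equiv123\,O_\tau(t).$$

*Proof.* For permutations this is trivial. For $\mathcal S_3$ it follows from the last column of Table 2. If it holds for $\sigma$ and $\tau$, and $\tau\sigma$ admits $t$, then (3) gives
$$\tau\sigma(123)\equiv\tau(123)\,\tau(O_\sigma(t))\equiv123\,O_\tau(\sigma\cdot t)\,\tau(O_\sigma(t))\equiv123\,O_{\tau\sigma}(t).\qquad∎$$

The next lemma says that $\mathcal G$ records exactly the action on states, up to renaming letters.

**Lemma 3.**

- (i) *If $\theta$ labels an edge $t\to t'$ of $\mathcal G$, then $\theta$ admits $t'$ and $\theta\cdot t'=t$.*
- (ii) *Suppose that $\theta\in\Sigma_3\mathcal S_3$ admits $u$ and that $t=\theta\cdot u$ is a vertex. Then there are a permutation $\rho$ and an edge $t\to t'$ labelled $\theta\rho$ with $\rho\cdot t'=u$.*

*Proof.* The morphism $\alpha$ fixes every state and commutes with $\pi_{132}$. So the first row of Table 1 lists all the conjugates $\pi\alpha\pi^{-1}$, and these fix every state. This proves (i) for that row. It also proves (ii) for $\theta=\pi\alpha$, with $\rho=\pi^{-1}$.

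For each other edge $t\to t'$, labelled $\pi\sigma\rho$, Table 1 displays $u=\rho\cdot t'$ and $\sigma\cdot u$. By Table 2, the states $u$ displayed for a given $\sigma$ are exactly those it admits. For each such $u$, the listed left factors $\pi$ are exactly the permutations sending $\sigma\cdot u$ to a vertex, and that vertex is $t$. This proves both assertions. ∎

Finally, for a separating morphism $\tau$, let $p_\tau$ be the longest common prefix of the images of all right-infinite words. Let $s_\tau$ be the longest common suffix of the images of all left-infinite words.

For any letter $r$, the word $p_\tau$ is the shorter of the two words $p_\tau(e)$, $e\in T_r$. Indeed, both are prefixes of $\tau(rx)$, so the shorter one begins every image, and it has two different continuations. The symmetric statement holds for $s_\tau$.

If all images under $\sigma$ begin with the letter $a$, then $p_{\tau\sigma}$ begins with $\tau(a)p_\tau$. Hence
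$$|p_\tau|\ge n\quad\text{if $\tau$ is a product of $n$ elements of }\Sigma_3\mathcal S_3\Sigma_3.\tag{4}$$

## 4. Paths give dendric shifts

If a sequence labels a path $t_1\to t_2\to\cdots$ in $\mathcal G$, then the product of its first $n$ terms admits $t_{n+1}$, by Lemma 3(i). So the next proposition proves the "if" part of the theorem.

**Proposition 4.** *Let $X$ be represented by a primitive sequence $(\sigma_n)$ in $\Sigma_3\mathcal S_3\Sigma_3$. If each product $\sigma_1\cdots\sigma_n$ admits some state, then $X$ is a minimal dendric shift over $A$.*

*Proof.* We already know that $X$ is minimal and over $A$. We verify condition (c) of Lemma 1. Fix $n$, let $\tau=\sigma_1\cdots\sigma_n$ admit $[l,r]$, and put
$$s=s_\tau,\qquad p=p_\tau,\qquad N=|s|+|p|+1,\qquad U_a=s\,\tau(a)\,p\quad(a\in A).$$
By (1), the points of $X$ are concatenations of blocks $\tau(a)$, and all three blocks occur. Every block is preceded by $s$ and followed by $p$, so $U_a\in L(X)$.

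*Linked pairs.* For $e=\{a,b\}\in T_l$, the words $U_a$ and $U_b$ end with $a^-s_\tau(e)p$ and $b^-s_\tau(e)p$. So, for each of the two pairs in $\tau^-(T_l)$, both letters can be followed by a common word of length at least $|p|\ge n$. Since $n$ is arbitrary and there are only three pairs, at least two pairs are left-linked.

*Counting factors.* Choose $e\in T_r$ and $f\in T_l$ giving the longer prefix and the longer suffix, and write
$$|p_\tau(e)|=|p|+i,\qquad |s_\tau(f)|=|s|+j.$$
The other two words in the total overlap are $p$ and $s$.

A *window* is an interval of $N$ positions in one of $U_1,U_2,U_3$. Every word of $L_N(X)$ is spelled by a window: take an occurrence of it, and consider the block containing its $(|s|+1)$st letter. The word $U_a$ has $|\tau(a)|$ windows. By Lemma 2, the total number of windows is
$$|\tau(123)|=3+(2|p|+i)+(2|s|+j)=2N+1+i+j.$$

Write $e=\{a,b\}$. The word $p_\tau(e)$ is a common prefix of all the words $\tau(ax)$, and their longest common prefix is $\tau(a)p$. So $U_a$ begins with $s\,p_\tau(e)$, and so does $U_b$. Their first $i$ windows therefore spell the same words, in order. Join corresponding windows by $i$ red edges. Symmetrically, join the last $j$ windows of the two words indexed by $f$ by $j$ blue edges.

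We claim that the resulting graph has no cycle, not even a double edge. Each window meets at most one edge of each colour, so the colours on a cycle would alternate. Both ends of a red edge would then meet blue edges, which forces $f=e=\{a,b\}$.

Red edges preserve the distance to the left end of the word, and blue edges preserve the distance to the right end. So going from $U_a$ to $U_b$ by a red edge and returning by a blue edge moves a window by $|U_a|-|U_b|$ positions. A cycle therefore forces $|U_a|=|U_b|$. A window on the cycle lies in both a common prefix and a common suffix of these words, so $U_a=U_b$. Then $\tau(a)=\tau(b)$, which is impossible because $\tau$ is separating.

The graph is thus a forest with $2N+1+i+j$ vertices and $i+j$ edges. It has $2N+1$ components, and all windows in a component spell the same word. Hence $c(N)\le2N+1$. Since $N>n$ by (4), Lemma 1(c) holds. ∎

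*Example.* The morphism $(\pi_{132}\eta)^2=(1213,\,12132,\,1213213)$ admits $[3,2]$. Here $s$ is empty, $p=1213$, $N=5$, $i=2$ and $j=3$. The $16$ windows are joined by $5$ edges and spell $11$ words.

## 5. Dendric shifts give paths

Say that a state $[l,r]$ *fits* $X$ if both pairs in $T_l$ are left-linked and both pairs in $T_r$ are right-linked. By Lemma 1, every dendric shift over $A$ has a state that fits it.

**Lemma 5.** *Let $X=\sigma\cdot Y$ with $\sigma\in\Sigma_3\mathcal S_3\Sigma_3$. If $t$ fits $X$, then $t=\sigma\cdot u$ for some state $u$ that fits $Y$ and is admitted by $\sigma$.*

*Proof.* Permutations only rename letters, so assume $\sigma\in\mathcal S_3$. The letter $1$ then marks the beginnings of the blocks $\sigma(a)$. Every long $w\in L(X)$ can be written $w=x\,\sigma(v)\,z$, where $x$ contains no $1$ and $z$ begins at the last $1$ of $w$. The length of $v$ tends to infinity with that of $w$.

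Suppose $aw,bw\in L(X)$ with $a\ne b$. Then $ax$ and $bx$ are suffixes of blocks $\sigma(a')$ and $\sigma(b')$ with $a'v,b'v\in L(Y)$. So $a'\ne b'$ and $\sigma^-(\{a',b'\})=\{a,b\}$. As there are finitely many pairs, every left-linked pair of $X$ is the image under $\sigma^-$ of a left-linked pair of $Y$.

Likewise, if $wa,wb\in L(X)$, then $za$ and $zb$ are prefixes of $\sigma(a')1$ and $\sigma(b')1$ with $va',vb'\in L(Y)$. So every right-linked pair of $X$ is the image under $\sigma^+$ of a right-linked pair of $Y$.

Now lift the two left pairs and the two right pairs specified by $t$. On each side the two lifts are distinct, so they specify the required state $u$. ∎

In a minimal shift over $A$, cut every point just before each occurrence of $1$. The pieces are the *return words* to $1$.

**Lemma 6.** *Let $X$ be a minimal dendric shift over $A$. After a renaming of the letters, its set of return words to $1$ is $\sigma(A)$ for some $\sigma\in\mathcal S_3$.*

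*Proof.* View the five words of $L_2(X)$ as the arcs of a directed graph on $A$. By minimality, this graph is strongly connected.

If it has no directed triangle, it contains two cycles of length two, say $12,21,13,31$. The fifth arc must be a loop, which we may take to be $11$ or $33$.

Otherwise, say it contains $12,23,31$. Each of the two remaining arcs is a loop or a reversed arc of this triangle. Up to rotation they are
$$\{11,33\},\quad\{13,21\},\quad\{11,21\},\quad\{11,13\}\quad\text{or}\quad\{11,32\}.$$
The last case is impossible, because $11,12,32,31$ give a cycle in the extension graph of the empty word. In the fourth case, exchange the letters $2$ and $3$. We are left with six cases, in which $j\geq 1$.

| $L_2(X)$ | Possible return words to $1$ | $\sigma$ |
|---|---|---|
| $11,12,13,21,31$ | $1,\ 12,\ 13$ | $\alpha$ |
| $11,12,13,21,32$ | $1,\ 12,\ 132$ | $\beta$ |
| $11,12,21,23,31$ | $1,\ 12,\ 123$ | $\gamma$ |
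| $12,13,21,23,31$ | $13,\ 12,\ 123$ | $\eta$ |
| $11,12,23,31,33$ | $1,\ 123^j$ | $\delta^{(k)}$ |
| $12,13,21,31,33$ | $12,\ 13^j$ | $\zeta^{(k)}$ |

Each candidate written without an exponent does occur, because its closed walk uses an arc that no other candidate in its row uses.

In the last two rows, the maximal runs of the letter $3$ appear as $a3^j1$, for one fixed letter $a\ne3$. Let $k$ be the least exponent that occurs.

- If $k$ were the only exponent, then $k\ge2$ because $33\in L(X)$. The graph $E_X(3^{k-1})$ would consist of the two disjoint edges $(a,3)$ and $(3,1)$.
- If an exponent at least $k+2$ occurred, then $E_X(3^k)$ would contain the cycle with edges $(a,1),(a,3),(3,3),(3,1)$.

So the exponents are exactly $k$ and $k+1$. ∎

**Lemma 7.** *Every minimal dendric shift $X$ over $A$ equals $\theta\cdot Y$ for some $\theta\in\Sigma_3\mathcal S_3$ and some minimal dendric shift $Y$ over $A$.*

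*Proof.* Rename the letters and choose $\sigma$ as in Lemma 6. Let $Y=\{y\in A^{\mathbb Z}:\sigma(y)\in X\}$. This is a shift over $A$, and $X=\sigma\cdot Y$. A word $v$ occurs in $y$ exactly when $\sigma(v)1$ occurs in $\sigma(y)$, so $Y$ is minimal. By Lemma 5, some state fits $Y$. By Lemma 1(b), it remains to rule out a cycle in a graph $E_Y(v)$.

Suppose there is one, and put $w=\sigma(v)1$. Replace each left vertex $a$ of the cycle by $\sigma(a)$. Replace each right vertex $b$ by $\sigma(b)1$ with its first letter deleted. We get a cycle of words in which $xwz\in L(X)$ for every edge $(x,z)$. Because of the positions of the letter $1$, no left vertex is a suffix of another, and no right vertex is a prefix of another.

Let $q$ be the longest common prefix of the right vertices. It is a proper prefix of each. Replace $w$ by $wq$ and each right vertex by its letter following $q$, identifying equal letters. We still have $xwz\in L(X)$ for every edge. The new letters are not all equal, so some left vertex $x$ has two distinct neighbours. The rest of the old cycle joins them by a walk avoiding $x$. Hence a cycle survives, and its right vertices are letters.

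Apply the symmetric operation to the left vertices of this new cycle. The result is a cycle in an extension graph of $X$, a contradiction. ∎

**Proof of the "only if" part of the theorem.** Let $X$ be a minimal dendric shift over $A$. Some state fits $X$, and every state is a renaming of $P$ or $Q$. So $X=\pi_0\cdot X_1$, where $\pi_0\in\Sigma_3$ and some vertex $t_1$ fits $X_1$.

Suppose that a vertex $t_n$ fits a minimal dendric shift $X_n$ over $A$. Lemma 7 gives $X_n=\theta\cdot Y$. Lemma 5 gives $t_n=\theta\cdot u$ with $u$ fitting $Y$. Lemma 3(ii) then gives an edge $t_n\to t_{n+1}$ labelled $\sigma_n=\theta\rho$, with $\rho\cdot t_{n+1}=u$. Put $X_{n+1}=\rho^{-1}\cdot Y$. Then $X_n=\sigma_n\cdot X_{n+1}$, and $t_{n+1}$ fits $X_{n+1}$. By induction we obtain an infinite path in $\mathcal G$.

Fix $m$, and let $\tau_n=\sigma_m\cdots\sigma_n$ for $n\ge m$. The words $\tau_n(a)$ and $p_{\tau_n}$ belong to $L(X_m)$. The word $p_{\tau_n}$ is a prefix of $\tau_n(aaa\cdots)$ for every letter $a$, and its length tends to infinity by (4).

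If $\min_a|\tau_n(a)|$ did not tend to infinity, then $L(X_m)$ would contain all powers of some nonempty word. By minimality $X_m$ would be a periodic orbit, whereas its complexity is unbounded by Lemma 1. So this minimum tends to infinity. By minimality again, each word of $L(X_m)$ occurs in all three words $\tau_n(a)$ for large $n$.

Thus $(\sigma_n)$ is primitive and represents $X_1$. The sequence $(\pi_0\sigma_1,\sigma_2,\dots)$ is the required representation of $X$. ∎

## 6. A form without the graph

The proof also gives a direct test for any primitive sequence.

**Corollary.** *A primitive sequence $(\sigma_n)$ in $\Sigma_3\mathcal S_3\Sigma_3$ represents a dendric shift if and only if, for every $n$, neither $\sigma_1^-\cdots\sigma_n^-$ nor $\sigma_1^+\cdots\sigma_n^+$ is constant on the three pairs.*

*Proof.* A separating morphism $\tau$ admits some state exactly when $\tau^-$ and $\tau^+$ are both nonconstant. Sufficiency is therefore Proposition 4. For necessity, take a state that fits the shift and apply Lemma 5 $n$ times. ∎
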